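\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\begin{document}
\title{Algebraic cycles for the generalized Kuga-Satake construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
Kuga and Satake \cite{ks} showed that the transcendental cohomology $H$ of a projective $K3$ surface $X$ embeds in $H^1(A)\otimes H^1(A)$, for an abelian variety $A$ built from the Clifford algebra of $H$. By the Hodge conjecture, this embedding should come from a cycle on $X\times A\times A$. The problem is open; a solution announced in October 2026 has been withdrawn \cite{oai}.

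In \cite{voisin}, Voisin extended the construction to weight $2$ Hodge structures carrying a compatible algebra structure, which removes the restriction $h^{2,0}=1$. A basic case is the following. Suppose that a totally real field $K$ acts on a polarized weight $2$ Hodge structure $H$ by self-adjoint endomorphisms, and that each eigenspace $H_\sigma$, $\sigma:K\rightarrow\R$, has $h^{2,0}=1$. The polarization is the trace of a $K$-bilinear form, whose Clifford algebra $C_K(H)$ satisfies $C_K(H)\otimes\R=\prod_\sigma C(H_\sigma)$. Putting the Kuga-Satake complex structure on each factor, one gets an abelian variety $A$, defined up to isogeny, with $H_1(A,\Q)=C_K(H)$. Left multiplication gives the generalized Kuga-Satake correspondence
\begin{equation}\label{kappa}
\kappa:H\rightarrow End\,(H_1(A,\Q)).
\end{equation}
If some of the $H_\sigma$ are of type $(1,1)$, as happens for a $K3$ surface with real multiplication, Voisin's abelian variety still exists but is not unique.

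Paranjape \cite{paranjape} constructed the Kuga-Satake cycle for a family of $K3$ surfaces of Picard number $16$, by dominating them by products of curves. Other families are treated in \cite{ilp} by the same approach, and in \cite{floccari}, \cite{ff} by hyper-K\"ahler methods. In \cite{schlickewei}, \cite{varesco}, such cycles are used to prove the Hodge conjecture for self-products. Smaller Picard numbers have been reached with the help of non-symplectic automorphisms (see for example \cite{bl}), which force complex multiplication. When the endomorphism field of $H$ is totally real, the $K3$ surfaces with a motive of abelian type that we know from the literature all have Picard number at least $16$.

Our goal is to construct Voisin's correspondence for surfaces of arbitrarily large geometric genus, and to bring the Picard number in the totally real case down to $2$. Let $D_n$ be the polynomial defined by $D_n(z+z^{-1})=z^n+z^{-n}$. Given polynomials $a(u),\,b(u)$ with
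$$\deg a\leq2,\qquad\deg b\leq3,\qquad\Delta:=4a^3+27b^2\not=0,$$
let $X_n$ be the relatively minimal elliptic surface with equation
$$y^2=x^3+a(D_n(t))\,x+b(D_n(t)).$$

\begin{theo}\label{dpc}
Over an algebraically closed field of characteristic different from $2$ and $3$, the surface $X_n$ is rationally dominated by a product of two curves, for all $a,\,b$ as above and all $n\geq1$.
\end{theo}

In the next two statements, the base field is $\C$, the number $n\geq5$ is prime, and $K=\Q(\cos\frac{2\pi}{n})$.

\begin{theo}\label{gks}
Assume that $\Delta$ has six simple roots, all different from $\pm2$. Then $p_g(X_n)=\frac{n-1}{2}$, and $H^2(X_n,\Q)$ is the sum of a space of divisor classes and of a Hodge structure $H$ of dimension $12$ over $K$, with $h^{2,0}(H_\sigma)=1$ for all $\sigma$. The correspondence (\ref{kappa}) is induced by an algebraic cycle with rational coefficients on $X_n\times A\times A$.
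\end{theo}

\begin{theo}\label{k3}
Consider the following three families of $K3$ surfaces $X_n$:
$$\begin{array}{c|c|c|c}
n&(\deg a,\deg b)&\dim_KH&\mbox{Picard number}\\ \hline
11&(0,1)&4&2\\
7&(1,1)&6&4\\
5&(1,2)&8&6
\end{array}$$
\begin{enumerate}
\item Every member has a Chow motive of abelian type, which is thus finite-dimensional in the sense of Kimura.
\item For the very general member, the transcendental cohomology $H$ has endomorphism field $K$, the invariants are those of the table, and the Hodge conjecture holds for all powers of $X_n$.
\end{enumerate}
\end{theo}

These results do not settle the Kuga-Satake problem for the general $K3$ surface. Even in Theorem \ref{k3}, the abelian variety that we obtain is a product of Jacobians, and we do not prove that the correspondence with the classical Kuga-Satake variety is algebraic.

To prove Theorem \ref{dpc}, we apply the Clifford algebra construction to vanishing cycles. After the substitution $u=z+z^{-1}$ and a quadratic twist, we have a rational elliptic surface with twelve singular fibres, and the triangular intersection matrix of its vanishing cycles lies in $SO(6,6)$. Its images in the two half-spin representations turn out to be the corresponding matrices for two finite covers of the line. These covers give the two curves.

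The guiding idea is that multiplicative convolution of sheaves is a tensor product, as in Gabber-Loeser \cite{gl} and Katz \cite{katz}. On abelian varieties, Kr\"amer \cite{kramer} relates the resulting Tannaka groups and their coverings to decompositions of subvarieties as sums. We will not need this formalism. Lemma \ref{ts} is a multiplicative version of the formula of Sebastiani-Thom and Gabrielov \cite{gabrielov}, and the deformation of a triangular matrix to the identity in Proposition \ref{positive} is an idea of Cecotti and Vafa \cite{cv}. The use of $D_n$ to produce $K3$ surfaces with real multiplication is due to van Geemen and Sch\"utt \cite{vgs}.

We construct the curves in section \ref{sec1}, assuming that the roots of $\Delta$ are real. This assumption is removed in section \ref{sec2}. In the last section we compute the Hodge groups and prove Theorems \ref{gks} and \ref{k3}.

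\section{The case of real singular fibres\label{sec1}}
In this section the base field is $\C$, and $\Delta$ has six roots $2\cos2\pi\xi_j$, $7\leq j\leq12$, satisfying the condition

\medskip
$(*)$ \ $0<\xi_7<\ldots<\xi_{12}$, \ $\sum_j\xi_j<\frac12$, and the $64$ numbers $\frac12\sum_j\pm\xi_j$ are distinct.
\medskip

\noindent We put $\xi_{13-j}=-\xi_j$. Let $Y$ be the elliptic surface
$$y^2=x^3+z^2a(z+z^{-1})\,x+z^3b(z+z^{-1}).$$
Its fibres are smooth, including those over $0$ and $\infty$, except for twelve nodal fibres over the points $e^{2\pi i\xi_j}$ of the unit circle.

\begin{prop}\label{main}
There are finite covers $z_\pm:\Gamma_\pm\rightarrow\PP^1$ and a dominant rational map $\Gamma_+\times\Gamma_-\dashrightarrow Y$ under which $z$ pulls back to $z_+z_-$.
\end{prop}

We begin with some linear algebra. Let $V$ be a real vector space with a bilinear form $\omega$, and let $v_1,\ldots,v_m\in V$. For $v\in V$, put
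$$T_v(x)=x-\omega(v,x)v.$$
Let $G$ be the matrix $(\omega(v_i,v_j))$, and let $L$ be the upper triangular matrix with $L_{ii}=1$ and $L_{ij}=G_{ij}$ for $i<j$. Let $P:\R^m\rightarrow V$ send the $i$-th basis vector $e_i$ to $v_i$.

\begin{lemm}\label{coxeter}
We have $(L^{-1})_{ij}=-\omega(v_i,T_{v_{i+1}}\cdots T_{v_{j-1}}v_j)$ for $i<j$, and
$$P\circ(1-L^{-1}G)=T_{v_1}\cdots T_{v_m}\circ P.$$
\end{lemm}
{\bf Proof.} The entry $(L^{-1})_{ij}$ is the sum of the terms $(-1)^kG_{i_0i_1}\cdots G_{i_{k-1}i_k}$ over all chains $i=i_0<\ldots<i_k=j$. Expanding the products of the $T_{v_i}$, we get the first formula, and also
$T_{v_1}\cdots T_{v_m}(x)=x-\sum_{i,j}(L^{-1})_{ij}\,\omega(v_j,x)v_i$, which gives the second.
\cqfd

From now on $V=H_1(Y_z,\R)$ for $|z|<1$, and $\omega$ is the intersection form. By the Picard-Lefschetz formula, a {\it clockwise} loop around a nodal fibre with vanishing cycle $\delta$ acts by $T_\delta$. Write $z=e^{2\pi iw}$, and let $\delta_1,\ldots,\delta_{12}\in V$ be the cycles vanishing at $w=\xi_1,\ldots,\xi_{12}$ along paths in the upper half-plane.

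Over the $w$-plane, $Y$ is the pull-back of the surface $y^2=x^3+a(u)x+b(u)$. We use on the base of the latter the coordinate $2-u=4\sin^2\pi w$, for which the six singular values are positive. Let $\alpha_1,\ldots,\alpha_6$ be the cycles vanishing at these values, taken in increasing order, along paths from $0$ in the upper half-plane. Put $M_j=T_{\alpha_1}\cdots T_{\alpha_j}$ and $M_0=1$. The cycles vanishing along paths in the lower half-plane are then the $M_{j-1}\alpha_j=M_j\alpha_j$. The function $4\sin^2\pi w$ maps the half-strips $0<\pm Re\,w<\frac12$, $Im\,w>0$ onto the upper and lower half-planes. So we may orient the $\delta_i$ in such a way that
\begin{equation}\label{double}
\delta_{6+j}=\alpha_j,\qquad\delta_{7-j}=M_j\alpha_j.
\end{equation}
Let $Q$ be the quadratic form $\sum_{i\leq6}x_ix_{13-i}$ on $\R^{12}$.

\begin{lemm}\label{symmetry}
Let $\alpha_1,\ldots,\alpha_6$ be any vectors of $V$. Define the $\delta_i$ by (\ref{double}), and let $L$ be their triangular matrix. Then $T_{\delta_1}\cdots T_{\delta_{12}}=M_6^2$, and $L\in SO(Q)$.
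\end{lemm}
{\bf Proof.} We have $T_{\delta_{7-j}}=M_jM_{j-1}^{-1}$, hence $T_{\delta_1}\cdots T_{\delta_{6-j}}=M_6M_j^{-1}$. Taking $j=0$ gives the first assertion. It also follows that the vectors $\delta'_i:=T_{\delta_1}\cdots T_{\delta_{i-1}}\delta_i$ satisfy $\delta'_i=M_6\delta_{13-i}$ for all $i$. By Lemma \ref{coxeter}, we get for $i<j$
$$(L^{-1})_{ij}=-\omega(\delta'_i,\delta'_j)=\omega(\delta_{13-j},\delta_{13-i})=L_{13-j,13-i}.$$
Thus $L^{-1}$ is the adjoint of $L$ with respect to $Q$.
\cqfd

Let $S=S_+\oplus S_-$ be the exterior algebra on $e_7,\ldots,e_{12}$, split according to parity. It is the spin module of $Q$: for $j\geq7$, the Clifford multiplication $c(e_j)$ is the exterior product with $e_j$, and $c(e_{13-j})$ is the corresponding contraction. We declare the monomial basis of $S$ orthonormal. Then $c(e_j)^t=c(e_{13-j})$, so that $Spin(Q)\subset GL(S)$ is stable under transposition, and the map $Spin(Q)\rightarrow SO(Q)$ commutes with transposition.

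The diagonal matrix with entries $\xi_i$ belongs to $\mathfrak{so}(Q)$. We call its eigenvalues in a representation the {\it degrees}. The monomials of $S$ have the distinct degrees $\frac12\sum\pm\xi_j$, and we order them accordingly.

Let $\widetilde L\in Spin(Q)$ be the unipotent lift of the matrix $L$ of the vanishing cycles of $Y$. An integral upper triangular unipotent element of $SO(Q)$ is a product of elements of the root subgroups with integral parameters. Hence $\widetilde L$ is a product of operators $1+m\,c(e_i)c(e_j)$, with $m\in\Z$ and $i+j<13$. In particular $\widetilde L$ is an integral upper triangular unipotent matrix. The following is the key point.

\begin{prop}\label{positive}
i) The symmetric matrix $\widetilde L+\widetilde L^t$ is positive semi-definite.

ii) There is an element $N\in\mathfrak{so}(Q)$, acting on $S$ by an operator $\widetilde N$, such that
$$N^2=0,\qquad\widetilde N^2=0,\qquad L-L^t=-LN,\qquad\widetilde L+\widetilde L^t=-\widetilde L\widetilde N.$$
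\end{prop}
{\bf Proof.} i) The pairs $(a,b)$ for which $\Delta$ has six simple roots form a connected set. One of them gives the surface $y^2=x^3-3x+u^3$, whose vanishing cycles along the six rays from $u=0$ are $(\beta,\beta',\beta,\beta',\beta,\beta')$, with $\omega(\beta,\beta')=1$. So, if the $\alpha_j$ are suitably oriented, $(\alpha_1,\ldots,\alpha_6)$ is obtained from such a sequence by a succession of Hurwitz moves $(v,v')\mapsto(T_vv',v)$ on adjacent terms and of their inverses.

Apply the same moves to $(s\beta,s\beta',\ldots,s\beta')$, for $0\leq s\leq1$. Lemma \ref{symmetry} gives matrices $L_s\in SO(Q)$, with $L_0=1$ and $L_1=L$. These matrices and their unipotent lifts $\widetilde L_s$ depend polynomially on $s$.

The moves preserve the span of the vectors and the product of the transvections. Hence $M_6=(T_{s\beta}T_{s\beta'})^3$. The trace of $T_{s\beta}T_{s\beta'}$ is
$$2-s^4=2\cos\theta,$$
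where $\theta$ increases from $0$ to $\pi/3$. As $\omega$ is alternating, $G=L_s-L_s^t$, and so $h_s:=L_s^{-1}L_s^t$ equals $1-L_s^{-1}G$. For $s>0$, this operator is the identity on $\ker P$, and by Lemmas \ref{coxeter} and \ref{symmetry} it induces $M_6^2$ on the quotient $V$. Its eigenvalues are therefore $e^{6i\theta}$, $e^{-6i\theta}$, and $1$ with multiplicity $10$.

The element $\widetilde h_s:=\widetilde L_s^{-1}\widetilde L_s^t$ of $Spin(Q)$ lifts $h_s$. So its eigenvalues are $\epsilon_se^{3i\theta}$ and $\epsilon_se^{-3i\theta}$, each with multiplicity $32$, for some sign $\epsilon_s$. Now $tr\,\widetilde h_s$ and $64\cos3\theta$ are polynomials in $s$ which have the same square and the same nonzero value at $0$. They are thus equal, and we can take $\epsilon_s=1$ for all $s$.

For $s<1$ we have $3\theta<\pi$, so that $\widetilde L_s+\widetilde L_s^t=\widetilde L_s(1+\widetilde h_s)$ is invertible. This matrix is positive definite for $s=0$, hence for all $s<1$, and i) follows.

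ii) For $s=1$ we have $M_6^2=1$. The operator $N:=h_1-1=-L^{-1}G$ has rank $2$, vanishes on $\ker P$, and satisfies $PN=0$. Hence $N^2=0$ and $N=\log h_1\in\mathfrak{so}(Q)$. Its image is then a totally isotropic plane. If $f,\,f'$ is a basis of this plane, $\widetilde N$ is proportional to $c(f)c(f')$, whose square is $0$. Finally, $\widetilde h_1$ lifts $\exp N$ and has $-1$ as its only eigenvalue, so $\widetilde h_1=-(1+\widetilde N)$. This gives the last equality.
\cqfd

We can now define the curves. Let $R_\pm$ be the quotient of $S_\pm$ by the kernel of the form $\widetilde L+\widetilde L^t$. It is a Euclidean space. The images $r$ of the $32$ monomials satisfy $(r,r)=2$ and generate an integral lattice. So the reflections in these vectors generate a {\it finite} group $W_\pm$. By Lemma \ref{coxeter}, the product of the $32$ reflections, in the order of the degrees, is induced by $1+\widetilde N$. It is trivial, because $\widetilde N^2=0$ and the kernel of the form is $\ker\widetilde N$.

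By Riemann's existence theorem, there is thus a connected Galois cover
$$z_\pm:\Gamma_\pm\rightarrow\PP^1$$
with group $W_\pm$ and with a distinguished sheet over the unit disc, having the following property. It is branched exactly over the points $e^{2\pi i\xi}$, where $\xi$ is the degree of a monomial of $S_\pm$, and the monodromy at such a point, seen from the distinguished sheet, is the corresponding reflection. Put
$$\mathcal{C}=\{(p_+,p_-,z)\in\Gamma_+\times\Gamma_-\times\C^*,\ z_+(p_+)=z/z_-(p_-)\ {\rm in}\ \PP^1\}.$$
This is a smooth surface, birational to $\Gamma_+\times\Gamma_-$. The map $z:\mathcal{C}\rightarrow\C^*$ is proper and has sections, given by $z_+=0$, $z_-=\infty$. Its critical points are the pairs of ramification points, and they are nondegenerate. A smooth fibre $C_z$ is the fibre product of two Galois covers of $\PP^1$ with disjoint branch loci. So it is connected, and Galois over $\PP^1$ with group $W=W_+\times W_-$.

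To describe the monodromy of this family, we introduce a variable $q$ of degree $1$. The monomial basis of $S_\pm[q,q^{-1}]$ consists of vectors $f_\xi$, which we index by their degrees $\xi\in\R$. Let $r_\xi\in R_\pm$ be the image of $f_\xi$ under $q\mapsto1$. Put $\rho=q^{-1}+q^{-2}+\ldots$. By Proposition \ref{positive} ii), we have
\begin{equation}\label{loop}
\begin{array}{l}
\mathcal{L}:=L+\rho\,(L-L^t)=L\exp(-\rho N),\\[1mm]
\widetilde{\mathcal{L}}:=\widetilde L+\rho\,(\widetilde L+\widetilde L^t)=\widetilde L\exp(-\rho\widetilde N).
\end{array}
\end{equation}
Thus $\widetilde{\mathcal{L}}$ is a point of $Spin(Q)$, with values in $\R[\rho]$, which lifts $\mathcal{L}$. The degrees of $S$ lie between $-\frac12$ and $\frac12$. So the coefficient $\ell(\xi_1,\xi_2)$ of $f_{\xi_1}$ in $\widetilde{\mathcal{L}}f_{\xi_2}$ is $(r_{\xi_1},r_{\xi_2})$ if $\xi_1<\xi_2$, it is $1$ if $\xi_1=\xi_2$, and it is $0$ if $\xi_1>\xi_2$.

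Let $\Sigma=(S_+\otimes S_-)[q,q^{-1}]$. It has the basis $f_\xi\otimes f_\eta$, where $(\xi,\eta)$ is identified with $(\xi+1,\eta-1)$. Let $x\cdot y$ be the scalar product for which this basis is orthonormal, and let $\mathcal{M}=\widetilde{\mathcal{L}}\otimes\widetilde{\mathcal{L}}$, so that
\begin{equation}\label{tensor}
(f_{\xi_1}\otimes f_{\eta_1})\cdot\mathcal{M}(f_{\xi_2}\otimes f_{\eta_2})=\sum_{k\in\Z}\ell(\xi_1+k,\xi_2)\,\ell(\eta_1-k,\eta_2).
\end{equation}

Fix $z=e^{2\pi iw}$ with $Im\,w>0$, and consider the representation of the monodromy on
$$\mathcal{H}=(H_1(C_z,\R)\otimes R_+\otimes R_-)^W.$$
We denote by $\langle\,,\rangle$ the alternating form on $\mathcal{H}$ given by the intersection form and the two scalar products, divided by $|W|$.

\begin{lemm}\label{ts}
There is a linear map $Z:\Sigma\rightarrow\mathcal{H}$ with the following properties.

i) $\langle Zx,Zy\rangle=x\cdot\mathcal{M}y-y\cdot\mathcal{M}x$.

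ii) The clockwise loop around a real point $d$, joined to $w$ by a segment, acts on $\mathcal{H}$ by $h\mapsto h-\sum_x\langle Zx,h\rangle Zx$, where $x$ runs over an orthonormal basis of the part of degree $d$ of $\Sigma$.

iii) The segment from $w$ to $w+1$ transforms $Zx$ into $Z(q^{-1}x)$.
\end{lemm}
{\bf Proof.} Over the annulus $|z|<|z_+|<1$, both $z_+$ and $z_-=z/z_+$ lie in the unit disc, so $C_z$ has a distinguished sheet. The annulus is the quotient by $\Z$ of the strip $0<Im\,w_+<Im\,w$. Let $I(\xi,\eta)$ be the segment from $w_+=\xi$ to $w_+=w-\eta$, regarded as an arc in the distinguished sheet. Its ends are fixed by the reflections in $r_\xi$ and $r_\eta$ respectively. These generate a subgroup $W'\subset W$ of order $4$. The four translates of the arc by $W'$, with alternating signs, form a circle $\delta$, whose orientation is reversed by both reflections. We put
$$Z(f_\xi\otimes f_\eta)=\sum_{g\in W}g\,(I(\xi,\eta)\otimes r_\xi\otimes r_\eta)=\sum_{g\in W/W'}g\,(\delta\otimes r_\xi\otimes r_\eta).$$
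Property iii) is then clear.

When $w$ moves to $d$ along a segment, the vanishing cycles of $C_z$ are the circles $g\delta$, $g\in W/W'$, attached to the basis vectors $x=f_\xi\otimes f_\eta$ with $\xi+\eta=d$. For $h\in\mathcal{H}$, the intersection of $\delta$ with $h$ is a vector of $R_+\otimes R_-$ which is anti-invariant under both reflections, say $\lambda\,r_\xi\otimes r_\eta$. The circles attached to $x$ thus contribute $-\lambda Zx$ to the Picard-Lefschetz formula. On the other hand
$$\langle Zx,h\rangle=\frac1{|W|}\cdot\frac{|W|}{4}\cdot4\lambda=\lambda.$$
This proves ii), as the sum does not depend on the orthonormal basis.

For i), we may assume that $x=f_{\xi_1}\otimes f_{\eta_1}$ and $y=f_{\xi_2}\otimes f_{\eta_2}$ are distinct basis vectors. The number $\langle Zx,Zy\rangle$ is a sum over the $W$-orbits of intersection points, each local term being divided by the order of the stabilizer. In the strip, the segments $I(\xi_1,\eta_1)$ and $I(\xi_2,\eta_2)$ meet exactly when
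$$\xi_1\leq\xi_2,\ \eta_1\leq\eta_2\qquad{\rm or}\qquad\xi_1\geq\xi_2,\ \eta_1\geq\eta_2.$$
Their directions $w-\xi_i-\eta_i$ form a positive basis in the first case and a negative one in the second. An interior crossing contributes $(r_{\xi_1},r_{\xi_2})(r_{\eta_1},r_{\eta_2})$ with this sign. At a common end, the two circles cross transversally with the same sign, and the stabilizer has order $2$. The factor $(r,r)=2$ is then replaced by $1$. In all cases the contribution is
$$\ell(\xi_1,\xi_2)\ell(\eta_1,\eta_2)-\ell(\xi_2,\xi_1)\ell(\eta_2,\eta_1).$$
Summing over the translates $I(\xi_1+k,\eta_1-k)$ and using (\ref{tensor}), we get i).
\cqfd

\noindent{\bf Proof of Proposition \ref{main}.} The half-spin representations of $Spin(Q)$ are self-dual. So Clifford multiplication gives an equivariant embedding
$$\gamma:\R^{12}\rightarrow S_+\otimes S_-.$$
It preserves degrees. Since transposition is compatible with both representations, $\gamma^t$ is equivariant too. Hence the orthogonal complement of the image of $\gamma$ is a subrepresentation, and by Schur's lemma we may normalize $\gamma$ to be isometric.

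Extend $\gamma$ to a map from $\Lambda:=\R^{12}[q,q^{-1}]$ to $\Sigma$, and extend $P$ to $\Lambda$ by $P(e_iq^k)=\delta_i$. By (\ref{loop}), we have $\mathcal{M}\gamma=\gamma\mathcal{L}$ and $\gamma^t\mathcal{M}=\mathcal{L}\gamma^t$. Lemma \ref{ts} i) then gives, for $x,\,y\in\Lambda$,
\begin{equation}\label{gram}
\langle Z\gamma x,Z\gamma y\rangle=x\cdot\mathcal{L}y-y\cdot\mathcal{L}x=\omega(Px,Py).
\end{equation}
It also gives $\langle Zx',Z\gamma y\rangle=0$ when $x'\in\Sigma$ is orthogonal to $\gamma(\Lambda)$.

By Lemma \ref{ts} ii) and iii), the subspace $\mathcal{H}'=Z\gamma(\Lambda)$ is therefore stable under monodromy. The loop around $d$ acts on it by the transvection in $Z\gamma(e_iq^k)$ if $d=\xi_i+k$, and trivially if $d$ is not of this form. By (\ref{gram}), the rule $Z\gamma x\mapsto Px$ defines a surjection $\mathcal{H}'\rightarrow V$. It intertwines these transvections with the $T_{\delta_i}$, and the loop around $z=0$ with the identity. Hence it commutes with monodromy.

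Let $U\subset\C^*$ be an open set over which both families are smooth. The local system $H_1(Y_z,\Q)$ on $U$ is absolutely irreducible, as its monodromy contains transvections in two independent vectors. The local system $H_1(C_z,\Q)$ is semisimple \cite[4.2.6]{hodge2}. So we have shown that the space $F$ of morphisms of local systems $H_1(Y_z,\Q)\rightarrow H_1(C_z,\Q)$ is not zero. By the theorem of the fixed part \cite[4.1]{hodge2}, $F$ carries a Hodge structure of weight $0$ for which the injection $H_1(Y_z,\Q)\otimes F\rightarrow H_1(C_z,\Q)$ is a morphism of Hodge structures. Comparing Hodge types, we see that $F$ is of type $(0,0)$.

By \cite[4.4.3]{hodge2}, the elliptic curve $Y_{\mid U}$ is thus an isogeny factor of the relative Jacobian of $\mathcal{C}_{\mid U}$. Composing the Abel-Jacobi map defined by a section with the projection on this factor, we get a surjective morphism $\mathcal{C}_{\mid U}\rightarrow Y_{\mid U}$ over $U$.
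\cqfd

\section{The general case\label{sec2}}
We pass to arbitrary $a,\,b$ by a standard specialization argument.

\begin{lemm}\label{special}
Let $\mathcal{O}$ be a complete discrete valuation ring with algebraically closed residue field $k$, and let $\mathcal{X}$ be a flat $\mathcal{O}$-scheme of finite type whose fibres are geometrically integral surfaces. If the geometric generic fibre is rationally dominated by a product of curves, so is the special fibre $\mathcal{X}_k$.
\end{lemm}
{\bf Proof.} After a finite extension of $\mathcal{O}$, the two curves and the rational map are defined over the fraction field, and the curves have regular semistable models. The product of these models is regular except at the pairs of nodes. Blowing up these points, we get a regular proper $\mathcal{O}$-scheme $\mathcal{Z}$. Each component of its special fibre is a quadric or is birational to a product of curves.

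Extend the valuation defined by $\mathcal{X}_k$ to the function field of $\mathcal{Z}$. Its residue field $E$ is a finite extension of $k(\mathcal{X}_k)$, so the valuation is divisorial. If its center on $\mathcal{Z}$ is a divisor, $E$ is the function field of a component of the special fibre. Otherwise $E$ is ruled, by Abhyankar's theorem that a divisor which is exceptional over a regular excellent scheme is ruled \cite{abhyankar}. In both cases $E$ is the function field of a product of two curves.
\cqfd

\noindent{\bf Proof of Theorem \ref{dpc}.} Assume first that $(*)$ holds. Replace $\Gamma_\pm$ by covers on which $z_\pm=s_\pm^{2n}$. Then $z=s^{2n}$ with $s=s_+s_-$, and Proposition \ref{main} shows that the product of these covers dominates the pull-back of $Y$ to the $s$-line. There $z$ is a square, so this pull-back is birational to the pull-back of $X_n$ by $t=s^2+s^{-2}$. Thus the theorem holds under $(*)$.

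Next we check that $(*)$ holds on a nonempty open subset of the space $\R^7$ of real pairs $(a,b)$. For $a=-3(1+u^2)$ and $b=4(u^3-3u)$, the roots of $\Delta$ are the six real numbers $\cot\varphi$ with $\cos3\varphi=\pm\frac12$. By a real affine change of $u$, we move them to points $u_j<2$ very close to $2$. The functions $\arccos\frac{u_j+c}{2}$ of $c$ are linearly independent, since their derivatives have distinct branch points. So $(*)$ holds after a small general translation, and it is an open condition on real pairs.

This open set contains a pair whose seven coefficients are algebraically independent over $\Q$. Being dominated by a product of curves does not depend on the algebraically closed field of definition. So the theorem holds for any pair with algebraically independent coefficients in characteristic $0$.

Finally, let $(a,b)$ be any pair over $k$. Take $\mathcal{O}=k[[\epsilon]]$ in characteristic $0$, and the ring of Witt vectors of $k$ otherwise. The maximal ideal of $\mathcal{O}$ is uncountable, so the coefficients have lifts which are algebraically independent over $\Q$. We conclude by applying Lemma \ref{special} to the affine equation of $X_n$.
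\cqfd

Over a finite field, the Tate conjecture for divisors holds for surfaces which are geometrically dominated by products of curves. For an elliptic surface, it is equivalent to the Birch and Swinnerton-Dyer conjecture for the generic fibre. These results of Tate, Artin and Milne are explained in \cite{ulmer}. As with the towers of Berger \cite{berger}, we get:

\begin{coro}
Let $k$ be a finite field of characteristic at least $5$, and let $a,\,b\in k[u]$ be as in the introduction. For every $n\geq1$, the generic fibre of $X_n$ satisfies the Birch and Swinnerton-Dyer conjecture over $k(t)$.
\end{coro}

\section{Hodge classes, examples\label{sec3}}
\subsection{Real multiplication}
We work over $\C$, with $n\geq5$ prime, $\zeta=e^{2\pi i/n}$ and $K=\Q(\zeta+\zeta^{-1})$. For $\nu=2,\,3,\,4,\,6$, we consider the pairs $(a,b)$ of degrees at most
$$(0,1),\quad(1,1),\quad(1,2),\quad(2,3)$$
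respectively, such that $\Delta$ has $\nu$ simple roots. The rational elliptic surface $X_1$ then has $\nu$ nodal fibres over the affine $u$-line, and a fibre of type $II^*$, $III^*$, $IV^*$, $I_0^*$ respectively at infinity. Its monodromy at infinity has order $6,\,4,\,3,\,2$.

It is convenient to add a parameter $\lambda\in\C^*$, and to define $X_n$ by the base change
$$t=\tau+\lambda\tau^{-1}\ \longmapsto\ u=\tau^n+\lambda^n\tau^{-n}.$$
Rescaling $t$ and $u$ brings us back to $\lambda=1$. The critical values of this map are $\pm2\lambda^{n/2}$, with $\frac{n-1}2$ simple critical points over each. Let $U_\nu$ be the set of triples $(a,b,\lambda)$ for which neither critical value is a root of $\Delta$.

On the affine $u$-line, let $\mathcal{R}$ be the first direct image of $\Q$ from $X_1$, and let $\mathcal{D}$ be the trace zero part of the direct image of $\Q$ from the $t$-line. The monodromy of $\mathcal{R}\otimes\mathcal{D}$ at infinity does not have the eigenvalue $1$, because $n$ is prime to $6$. By the Leray spectral sequence,
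$$H:=H^1_c(\C,\mathcal{R}\otimes\mathcal{D})$$
is thus a sub-Hodge structure of $H^2(X_n,\Q)$. Its orthogonal complement is spanned by the zero section, the components of the fibres, and classes coming from $X_1$, which are all algebraic. Counting Euler characteristics gives
$$\dim_\Q H=-2(n-1)+\nu(n-1)+2(n-1)=\nu(n-1).$$

The sum of the substitutions $\tau\mapsto\zeta\tau$ and $\tau\mapsto\zeta^{-1}\tau$ defines a symmetric correspondence on $X_n$. It makes $\mathcal{D}$ a sheaf of $K$-vector spaces. So $K$ acts on $H$ by self-adjoint algebraic endomorphisms, and $\dim_KH=2\nu$.

For $\nu=6$ and $\lambda=1$, the holomorphic $2$-forms on $X_n$ have the basis $dD_k(t)\wedge dx/y$, $1\leq k\leq\frac{n-1}2$. These are eigenvectors, with eigenvalues $\zeta^k+\zeta^{-k}$. Hence $h^{2,0}(H_\sigma)=1$ for all $\sigma$. For $(\nu,n)=(2,11),\,(3,7),\,(4,5)$, the coefficients of the Weierstrass equation have degrees at most $8$ and $12$, and there are more than twelve nodal fibres. So $X_n$ is a $K3$ surface, and exactly one $H_\sigma$ has $h^{2,0}=1$.

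\begin{lemm}\label{monodromy}
In these cases, at a very general point of $U_\nu$, the Hodge group of $H$ maps onto $SO(H_\sigma)$ for every $\sigma$.
\end{lemm}
{\bf Proof.} Consider the hypersurface along which a root of $\Delta$ becomes a critical value. It is irreducible, being the image of the irreducible variety of quadruples $(a,b,s,x)$ with $a(2s^n)=-3x^2$ and $b(2s^n)=2x^3$, under $\lambda=s^2$. At its general point the surface acquires $\frac{n-1}{2}$ nodes. The local monodromy is the product of the reflections in $\frac{n-1}2$ orthogonal vanishing cycles, which lie in $H$. It commutes with $K$, so it is a $K$-linear reflection. By irreducibility, all these reflections are conjugate in the monodromy group.

Their vanishing cycles span $H$. Indeed, replace a general $(a(u),b(u))$ by $(a(u+c),b(u+c))$, $c\in\C$. This line meets the hypersurface transversally at $2\nu$ general points, and lies otherwise in $U_\nu$. The spaces $H$ along it are the stalks of $R^1p_!(\mathcal{R}\boxtimes\mathcal{D})$, where $p(u,u')=u-u'$. The sheaf $R^2p_!(\mathcal{R}\boxtimes\mathcal{D})$ vanishes, because of the monodromy at infinity. Also $H^*_c(\C,\mathcal{D})=0$, so $H^*_c(\C^2,\mathcal{R}\boxtimes\mathcal{D})=0$. It follows that $H^2_c(\C,R^1p_!(\mathcal{R}\boxtimes\mathcal{D}))=0$. This is the space of coinvariants, that is, the quotient of $H$ by the vanishing cycles.

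Thus the monodromy group on $H_\sigma$ contains the reflections in an orbit of non-isotropic vectors which spans $H_\sigma$. Such a group is absolutely irreducible, and by \cite[4.4]{weil2} it is finite or Zariski dense in $O(H_\sigma)$. If it were finite for one $\sigma$, it would be so for all, and by irreducibility the intersection form would be definite on each $H_\sigma$. This is false when $h^{2,0}(H_\sigma)=1$. To conclude, recall that the Hodge group at a very general point contains a subgroup of finite index of the monodromy group \cite[7.5]{deligne}.
\cqfd

In particular, at such a point $H$ contains no nonzero Hodge class, and is the transcendental cohomology of $X_n$.

\subsection{The Kuga-Satake correspondence}
We fix a very general point of $U_\nu$ and extend scalars to $\C$. We call a class or a linear map {\it algebraic} if it is a complex combination of classes of algebraic cycles. A rational class which is algebraic in this sense is a rational combination of such classes.

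By Theorem \ref{dpc}, $X_n$ is dominated by a product $\Gamma\times\Gamma'$. As $H$ contains no Hodge class, pull-back gives an algebraic injection $H\rightarrow H^1(\Gamma)\otimes H^1(\Gamma')$. Let $B$ be the disjoint union of $\Gamma$ and $\Gamma'$. Adding to each correspondence its transpose, we get an algebraic injection
$$\phi:H\rightarrow End\,(H^1(B)).$$
Up to sign, $\phi(\overline v)$ is the adjoint of $\phi(v)$ for the Hermitian intersection form on $H^1(B,\C)$.

Let $\mathfrak{g}$ be the Lie algebra of the Hodge group of $H^1(B)$, or of $H^1(B)\oplus H_1(A)$ when $\nu=6$. Let $\mu\in\mathfrak{g}_\C$ be the element acting by $\frac{p-q}2$ on classes of type $(p,q)$. Any $\mathfrak{g}_\C$-submodule of $H^1(B,\C)$ is stable under $\mu$, so the Hermitian form is nondegenerate on it. We can thus fix an orthogonal decomposition of $H^1(B,\C)$ into irreducible submodules. The projectors are algebraic, by the Lefschetz theorem on $(1,1)$-classes.

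\begin{lemm}\label{clifford}
Assume $h^{2,0}(H_\sigma)=1$, and let $S_\sigma^\pm$ be the half-spin representations of $\mathfrak{so}(H_\sigma)$. There are two summands $E^\pm\cong S^\pm_\sigma\otimes E_0$ of $H^1(B,\C)$, such that both components
$$\phi^\pm:H_\sigma\rightarrow Hom\,(E^\pm,E^\mp)$$
of $\phi$ are nonzero multiples of Clifford multiplication, tensored with the identity of $E_0$.
\end{lemm}
{\bf Proof.} Choose summands $E^+,\,E^-$ for which $\phi^+\not=0$. Then $\phi^-\not=0$ by adjunction. By Lemma \ref{monodromy}, we can write $\mathfrak{g}_\C=\mathfrak{so}(H_\sigma)\oplus\mathfrak{g}'$, where the ideal $\mathfrak{g}'$ acts trivially on $H_\sigma$. Each $E^\pm$ is the tensor product of irreducible representations of these two ideals. As $\phi^+\not=0$, the two representations of $\mathfrak{g}'$ are isomorphic. Call them $E_0$.

The component of $\mu$ in $\mathfrak{so}(H_\sigma)$ has eigenvalues $1,0,\ldots,0,-1$ on $H_\sigma$. On the representation with highest weight $m_1\geq\ldots\geq|m_\nu|$, its extreme eigenvalues are thus $\pm m_1$. As $\mu$ has eigenvalues $\pm\frac12$ on $H^1(B)$, we need $m_1\leq\frac12$. So only the trivial and the half-spin representations occur. Among the spaces of linear maps between two of these, only $Hom\,(S_\sigma^\pm,S_\sigma^\mp)$ contains $H_\sigma$, and it contains it once, by Clifford multiplication.
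\cqfd

\noindent{\bf Proof of Theorem \ref{gks}.} Let $\nu=6$, and consider first a very general point. Write $\mathfrak{g}=\mathfrak{h}\oplus\mathfrak{k}$ as a sum of rational ideals, where $\mathfrak{k}$ is the kernel of the action on $H$. By Lemma \ref{monodromy}, $\mathfrak{h}_\C$ is semisimple and each of its simple factors maps isomorphically to some $\mathfrak{so}(H_\sigma)$. Here all the $H_\sigma$ have $h^{2,0}=1$.

Consider an irreducible summand of the complexification of the rational subspace $\mathfrak{h}\cdot H^1(B)$. By the computation of eigenvalues above, exactly one simple factor of $\mathfrak{h}_\C$ acts nontrivially on it, and the component of $\mu$ in $\mathfrak{k}_\C$ acts by $0$. By minimality of the Hodge group, $\mathfrak{k}$ then acts trivially on $\mathfrak{h}\cdot H^1(B)$. So in Lemma \ref{clifford} the representation $E_0$ is trivial, and $E^\pm\cong S_\sigma^\pm$ as $\mathfrak{g}_\C$-modules.

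The Hodge structures on $H$ and on $H_1(A)=C_K(H)$ are defined by one and the same circle in $\prod_\sigma Spin(H_\sigma)$. Hence the factor $C(H_\sigma)$ of $H_1(A,\C)$ is, as a $\mathfrak{g}_\C$-module, a sum of copies of $S^+_\sigma\oplus S_\sigma^-$. The space $\kappa(H_\sigma)$ acts on each copy by Clifford multiplication, and it acts by $0$ on the other factors. Thus $\kappa_{\mid H_\sigma}$ is a sum of maps obtained by composing $\phi^\pm$ with $\mathfrak{g}_\C$-linear maps between $H_1(A,\C)$ and $H^1(B,\C)$. The latter are complex combinations of homomorphisms of abelian varieties. The projectors on the $H_\sigma$ are algebraic as well, since the action of $K$ is. So $\kappa$ is algebraic.

The surfaces $X_n$ form a smooth projective family over $U_6$. Over a finite \'etale cover of $U_6$, the varieties $A$ form an abelian scheme and $\kappa$ is a flat class. The locus where it is algebraic is a countable union of closed subvarieties. It contains the very general point, hence every point.
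\cqfd

\noindent{\bf Proof of Theorem \ref{k3}.} By Theorem \ref{dpc}, the motive of $X_n$ is a direct summand of the motive of a blow-up of a product of curves. So it is of abelian type, and finite-dimensional by \cite{kimura}.

Now let $X_n$ be very general. Its Picard number is $22-\nu(n-1)$. By Lemma \ref{monodromy}, the eigenspace $H_\sigma$ containing $H^{2,0}$ is irreducible under the Hodge group. So the field of Hodge endomorphisms of $H$ acts on it by scalars, and is equal to $K$ for dimension reasons. By Zarhin's theorem \cite{zarhin}, the complexified Hodge group is then $\prod_\sigma SO(H_\sigma)$. Its tensor invariants are generated by the quadratic forms and the determinants of the $H_\sigma$. As $H^*(X_n)$ is the sum of $H$ and of algebraic classes, it suffices to show that these generators are algebraic.

The quadratic forms are algebraic because the projectors on the $H_\sigma$ are. For the determinants, take first the $\sigma$ with $h^{2,0}(H_\sigma)=1$. With the notation of Lemma \ref{clifford}, the multilinear form on $H_\sigma$
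$$(v_1,\ldots,v_{2\nu})\longmapsto tr_{E^+}\big(\phi^-(v_1)\phi^+(v_2)\cdots\phi^-(v_{2\nu-1})\phi^+(v_{2\nu})\big)$$
is algebraic, since composition and trace of correspondences on $B$ are given by intersection with diagonals. The vectors of an orthonormal basis of $H_\sigma$ anticommute in the Clifford algebra, and their product acts on $S_\sigma^+$ by a nonzero scalar. So the antisymmetrization of this form is a nonzero multiple of the determinant of $H_\sigma$. Finally, the group $Aut\,(\C)$, acting on the coefficients, preserves algebraic classes and permutes the $H_\sigma$ transitively. Hence all the determinants are algebraic.
\cqfd

\begin{thebibliography}{99}
\bibitem{abhyankar} S. Abhyankar. On the valuations centered in a local domain, Amer. J. Math. 78 (1956).
\bibitem{berger} L. Berger. Towers of surfaces dominated by products of curves and elliptic curves of large rank over function fields, J. Number Theory 128 (2008).
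\bibitem{bl} M. Bolognesi, R. Laterveer. A 9-dimensional family of K3 surfaces with finite-dimensional motive, Rend. Circ. Mat. Palermo (2024).
\bibitem{cv} S. Cecotti, C. Vafa. On classification of $N=2$ supersymmetric theories, Comm. Math. Phys. 158 (1993).
\bibitem{hodge2} P. Deligne. Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971).
\bibitem{deligne} P. Deligne. La conjecture de Weil pour les surfaces K3, Invent. Math. 15 (1972).
\bibitem{weil2} P. Deligne. La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980).
\bibitem{floccari} S. Floccari. K3 surfaces associated with varieties of generalized Kummer type, preprint (2025).
\bibitem{ff} S. Floccari, L. Fu. The hyper-Kummer construction, arXiv:2607.07528.
\bibitem{gl} O. Gabber, F. Loeser. Faisceaux pervers $\ell$-adiques sur un tore, Duke Math. J. 83 (1996).
\bibitem{gabrielov} A. Gabrielov. Intersection matrices for certain singularities, Funct. Anal. Appl. 7 (1973).
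\bibitem{vgs} B. van Geemen, M. Sch\"utt. On families of K3 surfaces with real multiplication, Forum Math. Sigma 13 (2025).
\bibitem{ilp} C. Ingalls, A. Logan, O. Patashnick. Explicit coverings of families of elliptic surfaces by squares of curves, Math. Z. 302 (2022).
\bibitem{katz} N. Katz. {\it Convolution and equidistribution}, Annals of Math. Studies 180, Princeton (2012).
\bibitem{kimura} S.-I. Kimura. Chow groups are finite dimensional, in some sense, Math. Ann. 331 (2005).
\bibitem{kramer} T. Kr\"amer. Characteristic cycles and the microlocal geometry of the Gauss map II, J. Reine Angew. Math. 774 (2021).
\bibitem{ks} M. Kuga, I. Satake. Abelian varieties attached to polarized K3-surfaces, Math. Ann. 169 (1967).
\bibitem{oai} OpenAI. Algebraicity of Kuga-Satake correspondences for K3 surfaces, preprint dated 3 October 2026, withdrawn 7 October 2026.
\bibitem{paranjape} K. Paranjape. Abelian varieties associated to certain K3 surfaces, Compositio Math. 68 (1988).
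\bibitem{schlickewei} U. Schlickewei. The Hodge conjecture for self-products of certain K3 surfaces, J. Algebra 324 (2010).
\bibitem{ulmer} D. Ulmer. Elliptic curves over function fields, in {\it Arithmetic of $L$-functions}, IAS/Park City Math. Ser. 18 (2011).
\bibitem{varesco} M. Varesco. The Hodge conjecture for powers of K3 surfaces of Picard number 16, preprint (2022).
\bibitem{voisin} C. Voisin. A generalization of the Kuga-Satake construction, Pure Appl. Math. Q. 1 (2005).
\bibitem{zarhin} Yu. Zarhin. Hodge groups of K3 surfaces, J. Reine Angew. Math. 341 (1983).
\end{thebibliography}
\end{document}
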